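\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\HH}{\mathcal{H}_{2g+1,q}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title[The Mean Value of $L(\frac12,\chi)$ from the Trivial Bound]
{The Mean Value of $L(\tfrac12,\chi)$ in the Hyperelliptic Ensemble
from the Trivial Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Andrade--Keating formula for the first moment of
quadratic Dirichlet $L$--functions over $\Fq[x]$ at the central point. Beyond
the functional equation, it needs only unique factorization and the
periodicity of the Jacobi symbol. Every incomplete character sum is bounded by
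its number of terms, so the Riemann Hypothesis for curves plays no part; nor do
Poisson summation or contour integration. The argument applies to every odd $q$
and has error term $O(|D|^{3/4+\varepsilon})$, which is smaller than the
original one.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a family of $L$--functions is how large its central
values are on average. For the real primitive Dirichlet characters $\chi_d$,
Jutila \cite{J} showed that
\begin{equation}\label{eq:jutila}
\sum_{0<d\leq X}L(\tfrac12,\chi_d)=X(a\log X+b)+O(X^{3/4+\varepsilon}),
\end{equation}
with explicit constants $a$ and $b$. This is the first case of the moment
conjectures for the family, which are due to Keating and Snaith \cite{KeS} at
leading order and to Conrey, Farmer, Keating, Rubinstein and Snaith
\cite{CFKRS} for the lower order terms.

Andrade and Keating \cite{AK} found the counterpart of \eqref{eq:jutila} for
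the hyperelliptic curves of large genus over a fixed finite field. Their proof
depends on Weil's Riemann Hypothesis for curves, as do the later refinements
\cite{F,Ju}. The purpose of this note is to show that their theorem follows
from the trivial bound for a character sum, by a calculation that produces the
main term and the error term together.

\section{Statement of Results}

Fix an odd prime power $q$ and put $A=\Fq[x]$. For $g\geq1$, let $\HH$ be the
set of monic square--free $D\in A$ of degree $2g+1$. Each such $D$ determines a
smooth projective curve $C_D$ of genus $g$, with affine equation $y^2=D(x)$.
We write its zeta function as
\[
Z_{C_D}(u)=\frac{P_{C_D}(u)}{(1-u)(1-qu)}.
\]
The central value in question is $P_{C_D}(q^{-1/2})=L(\frac12,\chi_D)$. Set
$|f|=q^{\deg f}$ and
\[
\zeta_A(s)=\frac{1}{1-q^{1-s}},\qquad
\PP(s)=\prod_{P}\left(1-\frac{1}{(|P|+1)|P|^{s}}\right),
\]
where $P$ runs over the monic irreducible polynomials.

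\begin{thm}\label{thm:main}
Let $X=q^{2g+1}$ be the common norm of the $D\in\HH$. For every
$\varepsilon>0$,
\[
\sum_{D\in\HH}P_{C_D}(q^{-1/2})
=\frac{\PP(1)}{2\zeta_A(2)}X
\left\{\log_qX+1+\frac{4}{\log q}\frac{\PP'}{\PP}(1)\right\}
+O_{q,\varepsilon}\bigl(X^{3/4+\varepsilon}\bigr).
\]
\end{thm}

The main theorem of \cite{AK} is the case $q\equiv1\pmod 4$,
$\varepsilon=\frac12\log_q2$.

\begin{cor}\label{cor:mean}
As $g\to\infty$, the average of $P_{C_D}(q^{-1/2})$ over $\HH$ is asymptotic to
$\frac12\PP(1)(2g+1)$.
\end{cor}

A related average was first evaluated by Hoffstein and Rosen \cite{HR}, by
means of metaplectic Eisenstein series. For the average above, the central task
is to estimate $\sum_{D}\chi_D(f)$, and this has been done in three ways.
Andrade and Keating \cite{AK} use a M\"obius sieve, followed by a counting
argument when $f$ is a square and by Weil's theorem when it is not. Florea
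\cite{F} uses an exact sieve identity, Poisson summation, Gauss sums and Weil's
theorem. She obtains much more than Theorem \ref{thm:main}, namely a secondary
term of size $X^{1/3}\log X$. Jung \cite{Ju} has recently revised that term and
treated all odd $q$, with error $O(X^{1/4+\varepsilon})$. The shortest earlier
route known to us is to combine the main term calculation of
\cite[Section 5]{F} with two lemmas of Bui and Florea
\cite[Lemmas 3.4 and 3.5]{BF}. One of these treats squares. The other treats
non--squares by a contour integral and the Lindel\"of bound, which again rests
on Weil's theorem.

Thus it is the proof of Theorem \ref{thm:main} that is offered here, and not
its error term or its range of $q$. We start from the functional equation, as
in \cite{AK}, and we use Florea's sieve identity \cite[Lemma 2.2]{F}, which for
prime powers goes back to Rudnick \cite[Section 3]{Ru}. The use of Rankin's
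trick in the sieve variable, and the Euler product in Section \ref{sec:main},
are also to be found in \cite[Section 5]{F}. What we add is the observation
that, once this identity is in hand, the trivial estimate of Lemma
\ref{lem:trivial} is enough. It takes the place of both the count for squares
and the appeal to Weil's theorem for non--squares. Everything we use is proved
below, apart from the classical facts recalled in the next section.

\section{Preliminaries on Quadratic Characters and $L$--Functions}

Sums over polynomials are over monic polynomials, unless they are over residue
classes. We fix $0<\varepsilon\leq1$, as we may, and allow implied constants to
depend on $q$ and $\varepsilon$ only. Unique factorization gives
\begin{equation}\label{eq:zeta}
\prod_P(1-u^{\deg P})=1-qu,\qquad |u|<1/q.
\end{equation}

\subsection{The Jacobi Symbol}
For $B\in A$, let $(B/P)$ be $0$, $1$ or $-1$ according as $B$ is zero, a
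non--zero square or a non--square modulo $P$. For $f=\prod P^{e}$ put
$(B/f)=\prod(B/P)^{e}$, and write $\chi_D(f)=(D/f)$. As a function of $B$, the
symbol $(B/f)$ is completely multiplicative and periodic modulo $f$. For
$e\geq1$ the mean of $(B/P)^e$ modulo $P^e$ is $1-|P|^{-1}$ if $e$ is even and
$0$ if $e$ is odd. By the Chinese Remainder Theorem, therefore,
\begin{equation}\label{eq:delta}
\delta(f):=\frac1{|f|}\sum_{B\bmod f}\left(\frac Bf\right)=
\begin{cases}
\prod_{P\mid f}(1-|P|^{-1}),& f\text{ a square},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}

\subsection{The Functional Equation}
Let $D\in\HH$. It is a standard consequence of the Riemann--Roch theorem
\cite[Theorem 5.9]{Ro} that $P_{C_D}$ is a polynomial of degree $2g$ with
\begin{equation}\label{eq:fe}
P_{C_D}(u)=(qu^2)^gP_{C_D}\bigl(1/(qu)\bigr).
\end{equation}
In $\Fq(x,\sqrt D)$ a prime $P$ splits, is inert or ramifies according as
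$\chi_D(P)$ is $1$, $-1$ or $0$, and the place at infinity ramifies. Hence
\[
Z_{C_D}(u)=\frac1{1-u}\prod_P
\frac{1}{(1-u^{\deg P})(1-\chi_D(P)u^{\deg P})},
\]
and \eqref{eq:zeta} gives Artin's formula
\begin{equation}\label{eq:artin}
P_{C_D}(u)=\sum_f\chi_D(f)u^{\deg f}.
\end{equation}

\section{Setting Up the Problem}

Define
\begin{equation}\label{eq:Mn}
M_n=q^{-n/2}\sum_{\deg f=n}\ \sum_{D\in\HH}\chi_D(f).
\end{equation}
By \eqref{eq:artin}, $M_n$ is the coefficient of $t^n$ in
$\sum_DP_{C_D}(t/\sqrt q)$, so \eqref{eq:fe} says that $M_n=M_{2g-n}$. Setting
$t=1$, we get
\begin{equation}\label{eq:fold}
\sum_{D\in\HH}P_{C_D}(q^{-1/2})=\sum_{n=0}^{2g}M_{\min(n,\,2g-n)}.
\end{equation}
Only polynomials $f$ of degree at most $g$ appear on the right.

\section{Averaging the Character over the Ensemble}

The aim of this section is the following estimate, which covers squares and
non--squares alike.

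\begin{prop}\label{prop:char}
For every monic $f$,
\[
\sum_{D\in\HH}\chi_D(f)
=\frac{X}{\zeta_A(2)}\,\delta(f)\prod_{P\mid f}(1-|P|^{-2})^{-1}
+O(|f|X^{\varepsilon}).
\]
\end{prop}

Fix $f$ and put $T_m=\sum_{\deg B=m}(B/f)$, so that $T_m=0$ for $m<0$. We write
$E\mid f^\infty$ when every prime factor of $E$ divides $f$.

\begin{lem}[Florea's identity]\label{lem:sieve}
We have
\[
\sum_{D\in\HH}\chi_D(f)
=\sum_{E\mid f^\infty}\bigl(T_{2g+1-2\deg E}-qT_{2g-1-2\deg E}\bigr).
\]
\end{lem}

\begin{proof}
The left side is the coefficient of $u^{2g+1}$ in
\begin{align*}
\prod_{P\nmid f}\bigl(1+(P/f)u^{\deg P}\bigr)
&=\prod_{P\nmid f}\frac{1-u^{2\deg P}}{1-(P/f)u^{\deg P}}\\
&=(1-qu^2)\sum_{E\mid f^\infty}u^{2\deg E}\sum_{m\geq0}T_mu^m.
\end{align*}
In the last step the denominators give the sum over $m$, while by
\eqref{eq:zeta} the numerators give
$(1-qu^2)\prod_{P\mid f}(1-u^{2\deg P})^{-1}$.
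\end{proof}

\begin{lem}[The trivial bound]\label{lem:trivial}
For every integer $m$, positive or not,
\[
|T_m-\delta(f)q^m|\leq2|f|^{1-\varepsilon}q^{\varepsilon m}.
\]
\end{lem}

\begin{proof}
If $m\geq\deg f$, the monic polynomials of degree $m$ cover the residue classes
modulo $f$ equally often, and the left side is zero. If $m<\deg f$, it is at
most $2q^m\leq2|f|^{1-\varepsilon}q^{\varepsilon m}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:char}]
Inserting Lemma \ref{lem:trivial} into every term of Lemma \ref{lem:sieve}
gives
\[
\sum_{D\in\HH}\chi_D(f)
=\delta(f)X\Bigl(1-\frac1q\Bigr)\sum_{E\mid f^\infty}|E|^{-2}
+O\Bigl(|f|^{1-\varepsilon}X^{\varepsilon}
\sum_{E\mid f^\infty}|E|^{-2\varepsilon}\Bigr).
\]
For $\sigma>0$ we have
$\sum_{E\mid f^\infty}|E|^{-\sigma}=\prod_{P\mid f}(1-|P|^{-\sigma})^{-1}$.
Since $1-1/q=1/\zeta_A(2)$, the main term is as stated. The sum in the error
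term is $O(|f|^{\varepsilon})$, because
$(1-|P|^{-2\varepsilon})^{-1}\leq|P|^{\varepsilon}$ for all $P$ outside a
finite set depending only on $q$ and $\varepsilon$.
\end{proof}

\begin{rmk}
In \cite{AK} the sieve variable runs over all polynomials of degree at most
$g$, and for non--square $f$ its M\"obius weight is discarded. The trivial
bound would then give only $O(X^{1/2}|f|^{1/2})$ for each $f$, and $O(X)$ in
total, which is why a cancellation estimate is needed there. In Lemma
\ref{lem:sieve} the M\"obius weights have been summed exactly, and only the
sparse set of $E\mid f^\infty$ remains.
\end{rmk}

\section{The Main Term}\label{sec:main}

We now sum Proposition \ref{prop:char} over the $f$ of a given degree. Define
numbers $c_k$ by
\[
\sum_{k\geq0}c_kz^k=\prod_P\left(1-\frac{z^{\deg P}}{|P|(|P|+1)}\right).
\]
When the product is expanded, each square--free polynomial of degree $k$
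contributes at most $q^{-2k}$ in absolute value to $c_k$. Thus
$|c_k|\leq q^{-k}$. For $\Re s>0$ the value of the series at $z=q^{1-s}$ is
$\PP(s)$, and so
\begin{equation}\label{eq:ck}
\sum_{k\geq0}c_k=\PP(1),\qquad \sum_{k\geq0}kc_k=-\frac{\PP'(1)}{\log q}.
\end{equation}

\begin{prop}\label{prop:Mn}
If $n$ is odd then $M_n=O(q^{3n/2}X^{\varepsilon})$, and if $n=2m$ then
\[
M_n=\frac{X}{\zeta_A(2)}(c_0+c_1+\dots+c_m)+O(q^{3n/2}X^{\varepsilon}).
\]
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:char} to each of the $q^n$ polynomials $f$ in
\eqref{eq:Mn}. The errors total $O(q^{3n/2}X^\varepsilon)$. By
\eqref{eq:delta} the main terms vanish unless $n=2m$ and $f=l^2$, and then they
total $X/\zeta_A(2)$ times
\[
\sum_{\deg l=m}\frac1{|l|}\prod_{P\mid l}\frac{|P|}{|P|+1}.
\]
With $z_P=(z/q)^{\deg P}$, this is the coefficient of $z^m$ in
\[
\prod_P\left(1+\frac{|P|}{|P|+1}\cdot\frac{z_P}{1-z_P}\right)
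=\prod_P\frac{1-z_P/(|P|+1)}{1-z_P}
=\frac1{1-z}\sum_{k\geq0}c_kz^k,
\]
where we have used \eqref{eq:zeta}. That coefficient is $c_0+\dots+c_m$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Substitute Proposition \ref{prop:Mn} into \eqref{eq:fold}. The errors form two
geometric progressions, with sum
$O(q^{3g/2}X^\varepsilon)=O(X^{3/4+\varepsilon})$. The main terms come from
$n=2m$ with $0\leq m\leq g$, and their sum is $X/\zeta_A(2)$ times
\[
\sum_{m=0}^{g}\ \sum_{k=0}^{\min(m,\,g-m)}c_k
=\sum_{0\leq k\leq g/2}(g+1-2k)c_k.
\]
Since $|c_k|\leq q^{-k}$, extending the last sum to all $k\geq0$ changes it by
at most
\[
\sum_{k>g/2}(2k-g-1)q^{-k}\leq q^{-(g+1)/2}\sum_{j\geq0}jq^{-j/2}\ll X^{-1/4}.
\]
It now follows from \eqref{eq:ck} that
\[
\sum_{D\in\HH}P_{C_D}(q^{-1/2})
=\frac{X}{\zeta_A(2)}\left\{(g+1)\PP(1)+\frac{2\PP'(1)}{\log q}\right\}
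+O(X^{3/4+\varepsilon}).
\]
Here $g+1=\frac12(\log_qX+1)$, and $\PP(1)>0$ because it is an absolutely
convergent product of positive factors. This is the required formula.
\end{proof}

Lemma \ref{lem:sieve} with $f=1$ gives $\#\HH=X/\zeta_A(2)$. Dividing by this,
with any $\varepsilon<\frac14$, we obtain Corollary \ref{cor:mean}.

\end{document}
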